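# Lie's superposition theorem for a single relation among solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lie's theorem says that a system of differential equations whose general solution is a fixed function of finitely many particular solutions and $n$ constants is generated by a finite-dimensional Lie algebra. We show that the constants are unnecessary. One formula that turns solutions into a solution suffices, provided no function of its output depends on a single input alone. Without this proviso, we obtain a local normal form for any system whose solutions satisfy a time-independent relation, explicit or implicit. The dimension of the Lie algebra is bounded in terms of the number of variables in the relation. The results hold in the smooth category, for ordinary and first-order partial differential systems.

## 1. Introduction

Manifolds and maps are smooth. A *system* on an $n$-manifold $N$, $n\ge1$, is a family $X=(X^t)$ of vector fields. For an ODE $\dot x=X^t(x)$ the index is time. For an integrable PDE system $\partial x/\partial t^a=Y_a(t,x)$ the family consists of all the fields $Y_a(t,\cdot)$. Our proofs allow any index set.

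Let $\operatorname{Lie}(X)$ be the real Lie algebra generated by the $X^t$. We say that $X$ is *Lie on* an open set $U$ if $\dim\operatorname{Lie}(X)|_U<\infty$. Equivalently, $X^t=\sum_\alpha b_\alpha(t)X_\alpha$ on $U$, where the $X_\alpha$ span a finite-dimensional Lie algebra.

### 1.1. Previous results

The theorem of Lie and Scheffers [LS] was proved rigorously, and extended to PDE systems, by Cariñena, Grabowski and Marmo [CGM, Theorems 1 and 2]. It says that, locally and generically, a system is Lie if and only if its general solution has the form
$$x_0=\Phi(x_1,\dots,x_m;k),\qquad k\in\mathbb R^n,\qquad \det\frac{\partial\Phi}{\partial k}\ne0, \tag{1}$$
where $x_1,\dots,x_m$ are particular solutions. The main later extensions relevant here are the following.

- Grabowski and de Lucas [GL] showed that (1) forces $X$ to be Lie even if $x_1,\dots,x_m$ solve other systems.
- Blázquez-Sanz and Morales-Ruiz [BM] characterized the complex analytic systems for which (1) holds globally.
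- Cariñena, de Lucas and Wysocki [CLW] treated formulas giving the general solution on each leaf of a foliation to which the system is tangent.

Each of these results starts from a formula for the general solution, with a full set of constants. Formulas with fewer constants are the *partial superposition rules* of [CGM, §7]. Formulas with none are the *connecting functions* of Jones and Ames [JA]. To my knowledge, no analogue of Lie's theorem was known for either class. We prove one, and extend it to implicit relations.

### 1.2. Lie's theorem without constants

A *rule* for $X$ is a map $\Phi:\Omega\to N$, defined on a nonempty open set $\Omega\subset N^m\times\mathbb R^s$ with $m\ge1$ and $s\ge0$, such that
$$X^t\big(\Phi(x_1,\dots,x_m;k)\big)=\sum_{j=1}^m\frac{\partial\Phi}{\partial x_j}\,X^t(x_j)\qquad\text{for all }t.$$
This says that $\Phi(\,\cdot\,;k)$ sends $m$-tuples of solutions to solutions.

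Call $\Phi$ *mixing* if no identity
$$\varphi\big(\Phi(x_1,\dots,x_m;k)\big)=\psi(x_j)$$
holds on a nonempty open subset of $\Omega$, where $j$ is a single index, $\varphi,\psi$ are local scalar functions, and $d\varphi$ is nowhere zero. This is a condition on $\Phi$ alone.

**Theorem 1.** *There is a function $C:\mathbb N\to\mathbb N$ such that the following holds for every system $X$ on an $n$-manifold $N$.*

*(a) Suppose $X$ has a mixing rule $\Phi:\Omega\to N$ with any number $s\ge0$ of constants. Then for every $\omega$ in an open dense subset of $\Omega$, the system is Lie on a neighbourhood $U$ of $\Phi(\omega)$, and*
$$\dim\operatorname{Lie}(X)|_U\le C(n+\dim\Omega).$$
*If $N$ is connected and $N$ and the $X^t$ are real analytic, one can take $U=N$. The same holds if the inputs $x_j$ solve arbitrary other systems on other manifolds.*

*(b) Conversely, suppose $\dim\operatorname{Lie}(X)|_U\le r$, where $r\ge1$. Then every point of $U$ lies in the image of a mixing rule with $r+2$ inputs and no constants.*

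Every rule of type (1) is mixing, because differentiating $\varphi(\Phi)=\psi(x_j)$ in $k$ gives $d\varphi=0$. So part (a) contains the implication "superposition rule implies Lie" of [CGM] and [GL]. It replaces an $n$-parameter family of formulas by a single formula.

For example, the cross product $\Phi(x_1,x_2)=x_1\times x_2$ on $\mathbb R^3$ is mixing. Indeed, if $\varphi(x_1\times x_2)=\psi(x_1)$, then $d\varphi$ at $x_1\times x_2$ kills $(x_1+\lambda x_2)^\perp$ for all small $\lambda$, so it vanishes. This rule has no constants, and neither of its partial derivatives is invertible.

The mixing hypothesis cannot be dropped. The system $\dot u=f(t,u)$, $\dot y=a(t,u)y$ is in general not Lie, yet it has the rule $(u,y;k)\mapsto(u,ky)$. The next theorem shows that all exceptions have a similar fibred structure.

### 1.3. Arbitrary relations

Let $X_0,\dots,X_m$ be systems on $N_0,\dots,N_m$ with a common index set. Let $P$ be a manifold of constants, possibly a point. A *relation* is a nonempty submanifold
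$$R\subset N_0\times\dots\times N_m\times P$$
to which all the fields $(X_0^t,\dots,X_m^t,0)$ are tangent. The graph of a rule is an example. Write $\pi_j:R\to N_j$ for the projections. For an open set $O\subset R$ we make two definitions.

- A local function $\varphi$ on $N_0$ is *shared with $x_j$* on $O$, where $j\geq1$, if $\varphi\circ\pi_0=\psi\circ\pi_j$ on $O$ for some local function $\psi$ on $N_j$.
- A local vector field $\zeta$ on $N_0$ is *idle* on $O$ if $(\zeta,0,\dots,0)$ is tangent to $R$ along $O$. These are the directions that the relation does not involve.

**Theorem 2.** *Let $R$ be a relation with $m\ge1$ and $\pi_0$ a submersion, and put $\nu=\dim(N_0\times\dots\times N_m\times P)$. Every point of an open dense subset of $R$ has a neighbourhood $R'$ such that $\pi_0(R')$ is a coordinate box $B\times Y\times Z$, with coordinate blocks $(u,y,z)$, possibly empty, having the following properties.*

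*(i) Each $u^i$ is shared on $R'$ with some $x_j$. Every function shared on an open subset of $R'$ is there locally a function of $u$.*

*(ii) The fields idle on an open subset of $R'$ are exactly those that are there combinations of the $\partial/\partial z^i$.*

*(iii) Every element of $\operatorname{Lie}(X_0)$ has the form*
$$f(u)\,\partial_u+g(u,y)\,\partial_y+h(u,y,z)\,\partial_z .$$

*(iv) For each fixed $u\in B$, the maps $y\mapsto(f(u),g(u,y))$ arising in (iii) form a vector space of dimension at most $C(\nu)$.*

Property (iv) says that the $y$-equation is a Lie system over the $u$-equation. By Lemma 8 below, it gives a local formula
$$y_0=\Theta(u,y_1,\dots,y_\rho;k),\qquad\rho=C(\nu),$$
for the general solution lying over a given solution $u(t)$. Conversely, every system satisfying (iii) and (iv), with any bound, locally has a relation satisfying (i) and (ii); see Section 4.

Thus a relation splits $x_0$ into coordinates copied from single other solutions, coordinates with a full superposition rule over those, and coordinates that do not occur.

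Different coordinates may be copied from different solutions. Consider
$$\dot u=f(t,u),\qquad \dot v=g(t,v),\qquad \dot y=\alpha(t,u)+\beta(t,v).$$
Four solutions lying over $(u,v)$, $(u,v')$, $(u',v)$, $(u',v')$ satisfy $y_0-y_1-y_2+y_3=k$. Here $u$ is shared with $x_1$ and $v$ with $x_2$.

### 1.4. Two consequences

The first is a finite test for the existence of a relation without shared functions among any number of solutions.

**Corollary 3.** *For a system $X$ on an $n$-manifold $N$, the following are equivalent.*

*(a) For some $m\ge 1$ there is a relation $R\subset N^{m+1}\times P$ among solutions of $X$, with $\pi_0$ a submersion, such that no function with nonzero differential is shared on any open set, and not every vector field is idle.*

*(b) On some nonempty open set, $X$ projects by a submersion to a Lie system on a manifold of positive dimension.*

*(c) The diagonal system on $N^{n+3}$ has a nonconstant time-independent first integral on some connected open set.*

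*The number $n+3$ cannot be lowered for any $n$.*

Call $X$ *primitive* if on no nonempty open set does it project by a submersion to a system of dimension strictly between $0$ and $n$. This is automatic for $n=1$.

**Corollary 4.** *Suppose $X$ is primitive and is not Lie on any nonempty open set. Let $R\subset N^{m+1}$ be a relation among its solutions, with all $\pi_j$ submersions. Then near each point of an open dense subset, $R$ is defined by a possibly empty set of equations $x_i=\sigma_{ij}(x_j)$, where each $\sigma_{ij}$ is a local diffeomorphism preserving all the $X^t$.*

As in [CGM], the smooth statements are local and generic. The proof gives the existence of $C$ but no explicit formula for it.

### 1.5. Related ideas

Two special cases of the finiteness statement are known in other settings. A rule $\Phi(x_1,x_2)$ with both partial derivatives invertible defines a three-web, and finiteness follows from Chern's connection [Ch]. The analytic case $m=1$, with no constants, shared functions or idle fields, is in substance the finiteness theorem for CR automorphisms of Stanton [St] and Baouendi, Ebenfelt and Rothschild [BER].

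Lemma 6 below is a version, for rings of differential operators, of the Fernando–Kac theorem on locally finite elements of a Lie algebra [Fe, Ka]. Its proof follows the idea of involutivity of characteristic varieties [Ga], but does not use that theorem.

The implication (b)⇒(c) of Corollary 3 is the known bound $n+2$ on generic transitivity; see [FM] for algebraic groups. The new implication is (a)⇒(b). For results in a similar spirit on algebraic independence of solutions of algebraic differential equations, see [FJM, FLLN].

## 2. A finiteness theorem for differential modules

Tangency to a relation is a linear equation $\sum_jA_j\,(X_j^t\circ\pi_j)=0$ on $R$, whose $j$-th unknown is constant along the fibres of $\pi_j$. This section studies such equations algebraically.

Let $K$ be a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_d$. Let $D=K[\partial_1,\dots,\partial_d]$ be the ring of formal differential operators. It has left $K$-basis $\{\partial^\alpha\}$, and $\partial_ic=c\,\partial_i+\partial_i(c)$ for $c\in K$. Let $D_k$ be the space of operators of order at most $k$, with $D_k=0$ for $k<0$. The graded ring $S=\operatorname{gr}D$ is a polynomial ring over $K$, so $D$ is left Noetherian. We identify the degree one part of $S$ with $T=\bigoplus_iK\partial_i$.

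For a $K$-subspace $V\subset T$, let $D_V$ be the subring generated by $K$ and $V$. Call $V$ *involutive* if it is closed under commutators. We will use the identity
$$[cv,c'v']=cc'[v,v']+c\,v(c')\,v'-c'\,v'(c)\,v\qquad(c,c'\in K,\ v,v'\in T). \tag{2}$$

Suppose $W$ is involutive of dimension $e$. After renumbering, it has a basis
$$\delta_i=\partial_i+\sum_{k>e}c_{ik}\partial_k,\qquad 1\le i\le e.$$
The commutators $[\delta_i,\delta_j]$ lie both in $W$ and in the span of the $\partial_k$ with $k>e$, so they vanish. The monomials $\delta^\alpha$ have independent symbols. Hence $D_W=K[\delta_1,\dots,\delta_e]$ is a ring of the same type as $D$. In particular it is left Noetherian.

A left $D$-module $M$ is *$V$-finite* if $\dim_KD_Va<\infty$ for every $a\in M$. Equivalently, $M$ is a union of finite-dimensional $V$-stable $K$-subspaces. This property passes to submodules, to quotients, and to subspaces of $V$.

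**Lemma 5.** *(a) If $E\subset M$ is a finite-dimensional $V$-stable subspace, so is each $D_kE$. In particular, a module generated by finitely many elements killed by $V$ is $V$-finite.*

*(b) Let $W$ be involutive and $M'\subset M$ a submodule. If $M'$ and $M/M'$ are $W$-finite, so is $M$.*

*Proof.* (a) For $v\in V$, $Q\in D_k$ and $a\in E$, we have $vQa=Qva+[v,Q]a$, and $[v,Q]\in D_k$. For the second assertion, take $E$ to be the $K$-span of the generators.

(b) Let $a\in M$. Since $D_W$ is Noetherian, $D_Wa\cap M'$ is finitely generated over $D_W$, and hence finite-dimensional. The quotient of $D_Wa$ by it is a cyclic $D_W$-submodule of $M/M'$, which is also finite-dimensional. ∎

**Lemma 6.** *Let $W$ be the smallest involutive subspace containing $V+V'$. A module $M$ that is both $V$-finite and $V'$-finite is $W$-finite.*

*Proof.* Fix $a\in M$. Replacing $D$ by $D_W$ and $M$ by $D_Wa$, we may assume that $W=T$ and $M=Da$. We must show that $\dim_KM<\infty$.

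A finite-dimensional subspace $E\ni a$ gives an exhaustive filtration $F_k=D_kE$ of $M$. Let $I_E\subset S$ be the annihilator of $\bigoplus_kF_k/F_{k-1}$. Its part of degree $\ell$ consists of the symbols of those $Q\in D_\ell$ for which
$$QF_k\subset F_{k+\ell-1}\quad\text{for all }k. \tag{3}$$

The radical $J$ of $I_E$ does not depend on $E$. Indeed, let $F'$ be the filtration given by another choice $E'$. There is a $c$ with $F_k\subset F'_{k+c}$ and $F'_k\subset F_{k+c}$ for all $k$. If $Q$ satisfies (3), then
$$Q^{i}F'_k\subset F'_{k+i\ell-i+2c}.$$
Taking $i=2c+1$ shows that a power of the symbol of $Q$ lies in $I_{E'}$. The claim follows by symmetry.

Now choose $E=D_Va$, and let $v\in V$. By Lemma 5(a), $vF_k\subset F_k$ for all $k$. This has two consequences. First, $v\in I_E$. Second, if $Q\in D_\ell$ satisfies (3), then so does $[v,Q]\in D_\ell$. Hence $I_E$ is stable under the derivation of $S$ induced by $[v,\cdot\,]$. In a commutative $\mathbb Q$-algebra, a derivation that preserves an ideal also preserves its radical [Kap, Lemma 1.8]. Therefore $J\cap T$ contains $V$ and is stable under $[v,\cdot\,]$ for all $v\in V$.

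The choice $E=D_{V'}a$ gives the same statement for $V'$. So $J\cap T$ contains all iterated commutators of elements of $V\cup V'$. By (2) their $K$-span is involutive, so it equals $T$. Thus $T\subset J$.

Finally choose $E=Ka$. The associated graded module is cyclic over $S$ and is killed by a power of each variable. It is therefore finite-dimensional, and so is $M$. ∎

Let $V_0,\dots,V_m\subset T$ be subspaces, with $m\ge1$, and let $A_j$ be a $q\times n_j$ matrix over $K$ for each $j$. Define $M$ to be the $D$-module generated by the entries of column vectors $e_0,\dots,e_m$, of lengths $n_0,\dots,n_m$, subject to
$$v\,e_j=0\quad(v\in V_j),\qquad\qquad \sum_{j=0}^mA_je_j=0. \tag{4}$$
It suffices to let $v$ run through a basis of $V_j$, so these are finitely many relations. For $j\ge1$, let $W_j$ be the smallest involutive subspace containing $V_0+V_j$, and put
$$W=W_1\cap\dots\cap W_m.$$
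This subspace is involutive and contains $V_0$.

**Proposition 7.** *The $D_W$-submodule $E\subset M$ generated by the entries of $A_0e_0$ is finite-dimensional over $K$. If $d,q,m,n_0,\dots,n_m\le\nu$, then $\dim_KE\le C(\nu)$, where $C(\nu)\geq1$ depends only on $\nu$.*

*Proof.* Let $M_j$ be the $D$-submodule generated by the entries of $A_je_j$. It lies in the submodule generated by the entries of $e_j$, so it is $V_j$-finite by Lemma 5(a). By (4), $M_0\subset M_1+\dots+M_m$. Filter $M_0$ by
$$L_j=M_0\cap(M_1+\dots+M_j),\qquad L_0=0,\quad L_m=M_0.$$

The module $L_j/L_{j-1}$ is a subquotient of $M_0$, so it is $V_0$-finite. It also embeds in
$$(M_1+\dots+M_j)/(M_1+\dots+M_{j-1}),$$
which is a quotient of $M_j$, so it is $V_j$-finite. By Lemma 6 it is $W_j$-finite, and hence $W$-finite. By Lemma 5(b), $M_0$ is $W$-finite. Thus $\dim_KE<\infty$.

Suppose there is no uniform bound. Then there is a sequence of such data, over differential fields $K_i$, with the same sizes $d,q,m,n_j$ and with $\dim E_i\to\infty$. Take the ultraproduct along a nonprincipal ultrafilter; "almost all $i$" refers to this ultrafilter. We obtain data of the same sizes over a differential field $K^*$ of characteristic zero.

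Arithmetic and differentiation in $K^*$ are performed componentwise, and the rank of a matrix over $K^*$ equals the rank of almost all its components. By (2), $W_j$ is obtained from $V_0+V_j$ by adjoining the commutators of a basis at most $d$ times. Consequently, a basis of the space $W$ over $K^*$ is represented by bases of the spaces $W$ over $K_i$ for almost all $i$.

By the first part, the module $E$ over $K^*$ has a finite basis $\varepsilon_1,\dots,\varepsilon_\rho$. Lift it to the free module on the entries of the $e_j$. Consider the entries of $A_0e_0$, and the elements $w\varepsilon_\mu$ with $w$ in a basis of $W$. Each of them equals a $K^*$-linear combination of the $\varepsilon_\mu$ plus a combination of the relations (4) with operator coefficients.

These identities amount to finitely many polynomial equations in finitely many elements of $K^*$ and their derivatives. They therefore hold over $K_i$ for almost all $i$. For those $i$ they show that $\dim E_i\le\rho$, a contradiction. ∎

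## 3. Proof of Theorem 2

The set of points having a neighbourhood $R'$ as stated is open. It suffices to find one such point in any given nonempty open set $O\subset R$.

Let $\mathfrak L$ be the Lie algebra generated by the fields $(X_0^t,\dots,X_m^t,0)$. Its elements have the form $\xi=(\xi_0,\dots,\xi_m,0)$, with $\xi_j$ a field on $N_j$. They are tangent to $R$, and $\xi\mapsto\xi_0$ maps $\mathfrak L$ onto $\operatorname{Lie}(X_0)$.

Shrink $O$ so that it is a chart of $R$, with coordinate fields $\partial_1,\dots,\partial_d$, and each $\pi_j(O)$ lies in a chart of $N_j$. We may also assume that along $O$ the submanifold $R$ is given by $q\ge0$ equations $G=0$ with independent differentials. Put $A_j=(\partial G/\partial x_j)|_O$. Every $\xi\in\mathfrak L$ satisfies
$$\sum_{j=0}^mA_j\,(\xi_j\circ\pi_j)=0\quad\text{on }O. \tag{5}$$

**Step 1: a differential field of smooth germs.** Let $\mathcal A\subset C^\infty(O)$ be the unital $\mathbb Q$-algebra generated by the components of the $\pi_j$, the entries of the $A_j$, and all their partial derivatives. It is countable. The boundary of the zero set of a continuous function is closed and nowhere dense. By Baire's theorem there is a point $p\in O$ at which every element of $\mathcal A$ either is nonzero or has zero germ.

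The germs of $\mathcal A$ at $p$ thus form a domain whose nonzero elements are invertible smooth germs. Its fraction field $K$ is a field of smooth germs, stable under the $\partial_i$. By considering minors, we see that **every matrix over $K$ has constant rank near $p$, equal to its rank over $K$.**

Let $V_j\subset T=\bigoplus K\partial_i$ be the kernel of the Jacobian matrix of $\pi_j$. Define $W_j$, $W$, $M$ and $E$ as in Section 2. By the rank property, these subspaces of $T$ define distributions of constant rank near $p$, which we denote by the same letters. Moreover:

- $\pi_j$ has constant rank and $V_j=\ker d\pi_j$;
- $W_j$ is involutive and is spanned by iterated brackets of sections of $V_0$ and $V_j$;
- $W$ is the pointwise intersection of the $W_j$.

Below we shrink the neighbourhood of $p$ finitely many times, always independently of $\xi\in\mathfrak L$.

**Step 2: shared functions.** If $\varphi$ is shared with $x_j$, then $\varphi\circ\pi_0$ is killed by $V_0$ and $V_j$, and hence by $W_j$. Conversely, by the constant rank theorem, a first integral of $W_j$ factors locally through both $\pi_0$ and $\pi_j$. So the functions shared with $x_j$ correspond locally to the first integrals of $W_j$.

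By Frobenius' theorem, choose for each $j$ a complete independent set of first integrals of $W_j$ near $p$. The annihilator of $W$ is the sum of the annihilators of the $W_j$. We can therefore select from these sets functions $u^1,\dots,u^a$, regarded as functions on $N_0$, with independent differentials and with
$$W=\ker d(u\circ\pi_0).$$
This proves (i).

Applying $\xi\in\mathfrak L$ to an identity $\varphi\circ\pi_0=\psi\circ\pi_j$ gives
$$(\xi_0\varphi)\circ\pi_0=(\xi_j\psi)\circ\pi_j. \tag{6}$$
So $\xi_0$ preserves the class of functions shared with $x_j$. In particular, each $\xi_0u^i$ is locally a function of $u$.

**Step 3: idle fields.** Let $H$ be the smallest $K$-space of row vectors that contains the rows of $A_0$ and is stable under entrywise differentiation by $V_0$. Let $\beta$ be the matrix whose rows form the reduced row echelon basis of $H$.

For $v\in V_0$, each row of $v(\beta)$ lies in $H$ and has zeros in all pivot columns. Hence $v(\beta)=0$. The rows of $\beta$ therefore come from pointwise independent one-forms on $N_0$ near $\pi_0(p)$. Let $\mathcal I\subset TN_0$ be their common kernel.

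A field $\zeta$ is idle exactly when $A_0\,(\zeta\circ\pi_0)=0$. Since $\zeta\circ\pi_0$ is killed by $V_0$, repeated differentiation of this equation along $V_0$ gives $\beta\,(\zeta\circ\pi_0)=0$. The converse holds because the rows of $A_0$ lie in $H$. Thus the idle fields are exactly the sections of $\mathcal I$.

Brackets of fields tangent to $R$ are tangent to $R$. Hence $\mathcal I$ is involutive, and $[\xi_0,\mathcal I]\subset\mathcal I$ for all $\xi\in\mathfrak L$. An idle field kills every shared function, as one sees by applying $(\zeta,0,\dots,0)$ to $\varphi\circ\pi_0=\psi\circ\pi_j$.

By Frobenius' theorem we can therefore extend $u$ to coordinates $(u,y,z)$ in which $\mathcal I$ is spanned by the $\partial/\partial z^i$. Since $\pi_0$ is a submersion, we can take $R'$ to be a coordinate box around $p$ on which $\pi_0$ is the projection onto a box $B\times Y\times Z$. This proves (ii).

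Property (iii) follows. The $u$-component of $\xi_0$ depends only on $u$ by Step 2. Its $y$-component is independent of $z$ because $[\xi_0,\partial/\partial z^i]$ is a section of $\mathcal I$.

**Step 4: finiteness.** For a row vector $\eta$ over $K$ and $v\in V_0$, we have $v(\eta e_0)=v(\eta)e_0$ in $M$. Since $V_0\subset W$, it follows that $\eta e_0\in E$ for every $\eta\in H$.

By Proposition 7, $E$ has a $K$-basis $\varepsilon=(\varepsilon_1,\dots,\varepsilon_\rho)^{\mathsf T}$ with $\rho\le C(\nu)$. Let $(w_i)$ be a basis of $W$. There are matrices $\Gamma_i$ and $\Lambda$ over $K$ such that, in $M$,
$$w_i\varepsilon=\Gamma_i\varepsilon,\qquad \beta e_0=\Lambda\varepsilon. \tag{7}$$

Represent each $\varepsilon_\mu$ by a linear differential expression in $e_0,\dots,e_m$. In each equation of (7), the difference of the two sides is then a combination of the relations (4) with coefficients in $D$. These are identities between differential expressions, and they involve only finitely many germs. After shrinking the box $R'$, they hold on $R'$.

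For $\xi\in\mathfrak L$, substitute $e_j=\xi_j\circ\pi_j$. The relations (4) are satisfied on $R'$, by (5) and the definition of $V_j$. We obtain a function $\varepsilon(\xi):R'\to\mathbb R^\rho$, linear in $\xi$, with
$$w_i\,\varepsilon(\xi)=\Gamma_i\,\varepsilon(\xi),\qquad \beta\,(\xi_0\circ\pi_0)=\Lambda\,\varepsilon(\xi).$$

Fix $u_*\in B$ and a point $p_*$ of the slice $\Sigma=\{u\circ\pi_0=u_*\}\subset R'$. This slice is connected, and its tangent spaces are spanned by the $w_i$. So $\varepsilon(\xi)$ satisfies a homogeneous linear ODE along every path in $\Sigma$.

If $\varepsilon(\xi)(p_*)=0$, it follows that $\varepsilon(\xi)$ vanishes on $\Sigma$, and then so does $\beta\,(\xi_0\circ\pi_0)$. This means that $f(u_*)=0$ and $g(u_*,\cdot)=0$. Hence the linear map $\xi\mapsto(f(u_*),g(u_*,\cdot))$ factors through $\xi\mapsto\varepsilon(\xi)(p_*)\in\mathbb R^\rho$. This proves (iv). ∎

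## 4. Superposition formulas and the proof of Theorem 1

The next lemma is the classical construction of superposition rules [LS, CGM], with a base variable added.

**Lemma 8.** *Let $L$ be a Lie algebra of vector fields $f(u)\partial_u+g(u,y)\partial_y$ on a product of manifolds $B\times Y$. Suppose that for each $u$ the maps $y\mapsto(f(u),g(u,y))$ form a space of dimension $r(u)\le\rho$, where $\rho\ge1$.*

*Then for every $u_*$ in an open dense subset of $B$ and every $y_*\in Y$, there are points $c_1,\dots,c_\rho\in Y$ and a map $\Psi(u,y_0,\dots,y_\rho)\in\mathbb R^{\dim Y}$, defined near $(u_*,y_*,c_1,\dots,c_\rho)$ and zero at that point, such that $\partial\Psi/\partial y_0$ is invertible and $\Psi$ is a first integral of all the fields*
$$f(u)\,\partial_u+\sum_{i=0}^\rho g(u,y_i)\,\partial_{y_i}. \tag{8}$$

*Proof.* The integer-valued function $r(u)$ is bounded and lower semicontinuous, so it is locally constant on an open dense set. Take $u_*$ in this set and put $r=r(u_*)$. Since $r\le\rho$, we can choose $c_1,\dots,c_\rho$ so that evaluation at these points is injective on the space of maps $(f(u_*),g(u_*,\cdot))$.

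Near $(u_*,y_*,c)$, the values of the fields (8) span spaces of dimension at most $r$. After deleting the $y_0$-component, they span a space of dimension $r$ at that point, and hence of dimension at least $r$ nearby. So they span a distribution of constant rank $r$ that meets the $y_0$-directions only in zero.

This distribution is involutive, because the fields (8) form a Lie algebra. By Frobenius' theorem, the differentials of its first integrals span its annihilator. That annihilator restricts onto the cotangent space of the $y_0$-factor. Choose $\dim Y$ first integrals whose differentials restrict to a basis, and subtract constants. ∎

Solving $\Psi=k$ for $y_0$ gives the formula $y_0=\Theta(u,y_1,\dots,y_\rho;k)$, with $\partial\Theta/\partial k$ invertible.

**The converse to Theorem 2.** Given a system satisfying (iii) and (iv), take $\Psi$ from Lemma 8. The equations
$$u_0=u_1=\dots=u_\rho,\qquad\Psi(u_0,y_0,\dots,y_\rho)=k$$
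define a relation among $\rho+1$ solutions. It has independent coordinates $u_0,y_0,\dots,y_\rho,z_0,\dots,z_\rho$, so its shared functions are locally exactly the functions of $u$. Since $\partial\Psi/\partial y_0$ is invertible, its idle fields are exactly the combinations of the $\partial/\partial z^i$.

**Proof of Theorem 1(a).** The rank of $\Phi$ is locally constant on an open dense subset $\Omega'\subset\Omega$. If this rank were less than $n$ somewhere, the constant rank theorem would give a local identity $\varphi\circ\Phi=0$ with $d\varphi\neq0$. That contradicts mixing. So $\Phi$ is a submersion on $\Omega'$.

Apply Theorem 2 to the graph of $\Phi|_{\Omega'}$, with $P=\mathbb R^s$. The block $u$ is empty because $\Phi$ is mixing. The block $z$ is empty because a nonzero vector $(\zeta,0,\dots,0)$ is never tangent to the graph. Property (iv) now says that
$$\dim\operatorname{Lie}(X)|_U\le C(n+\dim\Omega),\qquad U=\pi_0(R').$$
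Nothing here requires the inputs to solve the same system as the output. In the connected analytic case, restriction to $U$ is injective on $\operatorname{Lie}(X)$, so the bound holds on $N$. ∎

**Proof of Theorem 1(b).** Let $y_*\in U$. Apply Lemma 8 with $B$ a point, $Y=U$ and $\rho=r$. Write $\bar x=(x_1,\dots,x_r)$, and define near $(c,y_*,y_*)$
$$\Phi(\bar x,x',x'')=\Theta\big(\bar x;\ \Psi(x',\bar x)+\Psi(x'',\bar x)\big).$$
This is a rule, because $\Theta$ is a rule and the expression substituted for $k$ is a first integral of the diagonal system. Also $\Phi(c,y_*,y_*)=y_*$.

Both $\partial\Phi/\partial x'$ and $\partial\Phi/\partial x''$ are invertible. If $\varphi\circ\Phi$ depends on only one input, it is independent of $x'$ or of $x''$, and so $d\varphi=0$. Thus $\Phi$ is mixing. ∎

## 5. Proofs of the corollaries

We need a classical estimate, and include its proof.

**Lemma 9.** *Let $\mathfrak s$ be a finite-dimensional complex Lie algebra. Let $\mathfrak p$ be a maximal proper subalgebra, of codimension $e$, containing no nonzero ideal of $\mathfrak s$. Then $\dim\mathfrak s\le e(e+2)$.*

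*Proof.* Suppose first that $\mathfrak p$ has an $\operatorname{ad}\mathfrak p$-invariant complement $\mathfrak m$. The kernel of $\mathfrak p\to\mathfrak{gl}(\mathfrak m)$ is an ideal of $\mathfrak s$, so it is zero. Hence $\dim\mathfrak s\le e^2+e$.

If $\mathfrak s$ is not semisimple, it has a nonzero abelian ideal $\mathfrak m$. Then $\mathfrak s=\mathfrak p+\mathfrak m$ by maximality, and $\mathfrak p\cap\mathfrak m$ is an ideal of $\mathfrak s$, hence zero. So the first case applies.

If $\mathfrak s$ is semisimple, a maximal proper subalgebra is either reductive in $\mathfrak s$ or parabolic [Bo, Ch. VIII, §10]. If it is reductive in $\mathfrak s$, the first case applies again. If it is parabolic, write
$$\mathfrak s=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+,\qquad \mathfrak p=\mathfrak l\oplus\mathfrak n^+,$$
where $\mathfrak n^\pm$ are dual $\mathfrak l$-modules of dimension $e$. The kernel of $\mathfrak l\to\mathfrak{gl}(\mathfrak n^-)$ also kills $\mathfrak n^+$, so it is an ideal of $\mathfrak s$ and is zero. Hence $\dim\mathfrak s\le e^2+2e$. ∎

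**Proof of Corollary 3.**

(a)⇒(b). The points of $R$ at which some vector $(\zeta,0,\dots,0)$ is not tangent to $R$ form a nonempty open set. Apply Theorem 2 in this set. The block $u$ is empty, and $z$ does not exhaust the coordinates. So $y$ is nonempty. By (iii) and (iv), $X$ projects to a Lie system on $Y$.

(b)⇒(c). Let $\mathfrak g$ be the finite-dimensional Lie algebra of the projected system, on the image $N'$ of the submersion. Put $l=n+3$, and suppose (c) fails. Local first integrals on $(N')^l$ pull back to $N^l$. So, by Frobenius' theorem, the diagonal action of $\mathfrak g$ spans the tangent space on a dense open subset of $(N')^l$.

In particular, $\mathfrak g$ spans the tangent space at some point $o\in N'$. Let $\mathfrak h$ be the isotropy algebra at $o$. Nearby points are reached from $o$ by local flows of elements of $\mathfrak g$, so their isotropy algebras are images of $\mathfrak h$ under inner automorphisms. Choosing a generic $l$-tuple near $(o,\dots,o)$, we obtain inner automorphisms $\gamma_1,\dots,\gamma_l$ such that
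$$\mathfrak g\longrightarrow\bigoplus_{i=1}^l\mathfrak g/\gamma_i\mathfrak h$$
is onto.

Choose a maximal proper subalgebra $\mathfrak p\supset\mathfrak h_{\mathbb C}$ of $\mathfrak g_{\mathbb C}$. Its codimension $e$ satisfies $1\le e\le n$. Let $\mathfrak i$ be the largest ideal of $\mathfrak g_{\mathbb C}$ contained in $\mathfrak p$. Inner automorphisms preserve $\mathfrak i$, so $\mathfrak g_{\mathbb C}/\mathfrak i$ maps onto $\bigoplus_i\mathfrak g_{\mathbb C}/\gamma_i\mathfrak p$. Lemma 9 gives $le\le e(e+2)$. Thus $l\le n+2$, a contradiction.

(c)⇒(a). Let $I(x_0,\dots,x_{n+2})$ be a nonconstant first integral. After permuting the factors and shrinking the domain, $\partial I/\partial x_0\ne0$. The graph $\{k=I\}$ is a relation. The $x_j$ are independent coordinates on it, so only locally constant functions are shared. A field $\zeta$ with $(\partial I/\partial x_0)\zeta\ne0$ is not idle.

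For sharpness, take a projective Riccati system on $\mathbb{RP}^n$ with $\operatorname{Lie}(X)=\mathfrak{sl}(n+1,\mathbb R)$. It satisfies (b). The projective group is transitive on projective frames, which form an open dense subset of $(\mathbb{RP}^n)^{n+2}$. So every local first integral of $n+2$ solutions is locally constant. ∎

**Proof of Corollary 4.** We use induction on $m$. For $m=0$ the relation is open in $N$. For $m\ge1$, work near a generic point $p$ as in Section 3.

Suppose the block $u$ is nonempty. Then some $W_j$ has a nonconstant first integral. By (6), a complete independent set of functions shared with $x_j$ defines a local projection of $X$. By primitivity this set has $n$ elements. Hence $x_0=\sigma(x_j)$ on $R$ near $p$, for a smooth map $\sigma$. Since $\pi_0$ is a submersion, $\sigma$ is a local diffeomorphism. Since $R$ is a relation and $\pi_j$ is open, $\sigma$ preserves every $X^t$. Locally, $R$ is the graph $x_0=\sigma(x_j)$ over its image $R_1\subset N^m$.

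Suppose instead that $u$ is empty. If $y$ were nonempty, primitivity would force $z$ to be empty, and $X$ would be Lie on an open set. So $y$ is empty and all fields are idle. Locally, $R=N\times R_1$.

In both cases $R_1$ is a relation among $m$ solutions whose projections are submersions, and the local projection $R\to R_1$ is open. The induction hypothesis for $R_1$ gives the required equations on an open dense subset of a neighbourhood of $p$. Such points $p$ are dense in $R$, which completes the proof. ∎
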